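\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\Fh}{\mathfrak{h}}
\newcommand{\Fq}{\mathfrak{q}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\Tan}{\mathrm{Tan}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\wh}{\widetilde{h}}

\begin{document}

\title[Multiplicativity for $\mathrm{Hilb}_n(\mathrm{K3})$]{A short proof of multiplicativity for the motive of the Hilbert scheme of points of a K3 surface}
\author{Claude}
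\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Negu\c{t}, Oberdieck, and Yin that the natural Chow--K\"unneth decomposition of the Hilbert scheme of points of a K3 surface is multiplicative, with divisors and Chern classes in grade zero. A dimension count on the nested Hilbert scheme takes the place of Lehn's formula and of the $W$-algebra calculations.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the ring structure on the Chow motive of the Hilbert scheme of points of a K3 surface. Negu\c{t}, Oberdieck, and Yin \cite{NOY} proved that the grading operator of the Looijenga--Lunts--Verbitsky (LLV) algebra splits this motive multiplicatively, in accordance with the predictions of Beauville \cite{Be} and Voisin \cite{Voi}. Their proof rests on formulas which express cup products through the Heisenberg algebra. We give a proof that needs no such formulas. It is enough to know that certain intersection multiplicities are positive.

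Everything will be reduced to the surface itself, so we begin there.

\subsection{K3 surfaces}
Fix a projective K3 surface $S$ over an algebraically closed field of characteristic $0$. Let $c \in A^2(S)$ be the class of a point lying on a rational curve.

\begin{thm}[\cite{BV}]
The second Chern class of $S$ is $24c$, and in $A^*(S^3)$ one has:
\begin{equation} \label{eq:bv}
\Delta_{123} = \Delta_{12}c_3 + \Delta_{13}c_2 + \Delta_{23}c_1 - c_1c_2 - c_1c_3 - c_2c_3.
\end{equation}
\end{thm}

Here the subscripts refer to factors, and $\Delta$ denotes a diagonal. The orthogonal projectors:
\begin{equation} \label{eq:ckS}
c_1, \qquad \Delta - c_1 - c_2, \qquad c_2
\end{equation}
in $A^2(S \times S)$ lift the K\"unneth projectors onto $H^0(S)$, $H^2(S)$, $H^4(S)$. By \eqref{eq:bv}, they are compatible with the intersection product.

\subsection{Chow--K\"unneth}
Now let $X = \Hilb_n(S)$ with $n \geq 1$. Oberdieck \cite{Ob} lifted the LLV grading operator to a correspondence $h \in A^{2n}(X \times X)$, whose formula is recalled in \eqref{eq:h}. Its eigenprojectors generalize \eqref{eq:ckS}.

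\begin{thm}[{\cite[Theorem 1.3]{NOY}}] \label{thm:ck}
The motive of $X$ has exactly one Chow--K\"unneth decomposition:
\begin{equation} \label{eq:ck}
\Fh(X) = \bigoplus_{i=0}^{2n} \Fh^{2i}(X)
\end{equation}
for which $h$ is the scalar $i-n$ on $\Fh^{2i}(X)$.
\end{thm}

We include a proof, which takes a few lines. The Chow ring of $X$ inherits a second grading, with pieces:
\[ A^i(X)_{2s} = A^i(\Fh^{2i-2s}(X)) = \ker\big( h - (i-s-n) : A^i(X) \to A^i(X) \big). \]

\subsection{Multiplicativity}
Our purpose is to reprove the main theorem of \cite{NOY}.

\begin{thm}[{\cite[Theorem 1.4]{NOY}}] \label{thm:main}
For every projective K3 surface $S$ and every $n$, the decomposition \eqref{eq:ck} has the following properties.
\begin{enumerate}
\item[(i)] The cup product sends $\Fh^{2i}(X) \otimes \Fh^{2j}(X)$ to $\Fh^{2i+2j}(X)$ for all $i,j$. In particular:
\[ A^i(X)_{2s} \cdot A^j(X)_{2t} \subset A^{i+j}(X)_{2s+2t}. \]
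\item[(ii)] The subring $A^*(X)_0$ contains $A^1(X)$ and the Chern classes of $X$.
\end{enumerate}
\end{thm}

Part (i) amounts to saying that the small diagonal of $X^3$ has grade $0$. We prove this by following a class of \emph{tautological} cycles, those built from $c$ and the universal subschemes, through three steps.
\begin{itemize}
\item The diagonal and the Chern classes of $X$ are tautological (Proposition \ref{prop:diag}).
\item The correspondences $\Gamma_\lambda$ of de Cataldo--Migliorini carry tautological classes to tautological classes on powers of $S$ (Proposition \ref{prop:key}).
\item On powers of $S$, tautological classes have grade $0$ by \eqref{eq:bv}, and the $\Gamma_\lambda$ respect the grading (Lemma \ref{lem:pure}).
\end{itemize}
The second step is the heart of the matter. A dimension count shows that all the $\Gamma_\lambda$ are obtained, in a triangular fashion, by adding one point at a time. The transposed operation of removing a point preserves tautological classes.

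\subsection{Previous work}
Multiplicative Chow--K\"unneth decompositions, and the formalism of correspondences of grade $0$, are due to Shen and Vial \cite{SV, SV2}. The plan of transporting the small diagonal to powers of $S$ goes back to Voisin \cite{Voi2} and Vial \cite{Vial}. Vial's proof of multiplicativity, like the later one of Fu and Tian \cite{FT}, invokes a structure theorem for universally defined cycles announced in \cite{Voi2}. That statement appears as a conjecture in \cite[Conjecture 1.8]{Voi3}.

The proof in \cite{NOY} is unconditional. It uses the formulas of Lehn \cite{Lehn} and Li--Qin--Wang \cite{LQW}, lifted to Chow groups by Maulik and Negu\c{t} \cite{MN}, and then calculates the commutators of $h$ with the resulting $W$-algebra generators. We keep two ideas from \cite{NOY}: multiplicativity is read off from $h$, and Markman's formula for the diagonal \cite{Mar} reduces the problem to the universal subscheme. We use neither the results of \cite{Lehn, LQW, MN} nor those calculations. Apart from \eqref{eq:bv} and standard intersection theory, our inputs are the classical facts stated in Sections \ref{sub:dcm}--\ref{sub:nested}.

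Removing one point at a time is the method of Ellingsrud, G\"ottsche, and Lehn \cite{EGL}. The closest predecessor of Proposition \ref{prop:key} is due to Voisin \cite[Proposition 1.6]{Voi}, who used this method to treat tautological classes on $\Hilb_n(S) \times S^k$. We do not quote her statement, and our inductive step is different. For reasons of dimension, lowering a part of $\lambda$ larger than $1$ calls for a factor of the exceptional divisor. This creates additional terms, which we remove by a second induction. The relevant identity \eqref{eq:add1} is a weak form, with undetermined coefficients, of computations in \cite{ES, Lehn}. A related induction, which relies on \cite{MN}, was carried out by Barros, Flapan, Marian, and Silversmith \cite{BFMS}.

The refinement of \eqref{eq:ck} by the remaining LLV operators \cite[Theorems 1.5 and 1.6]{NOY} is not considered here.

\subsection{Conventions}
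All Chow groups have rational coefficients. They inject under field extensions, and each identity to be proved is defined over a countable algebraically closed field. We may therefore work over $\mathbb{C}$.

We abbreviate $\Hilb_n = \Hilb_n(S)$, so that $\Hilb_0$ is a point and $\Hilb_1 = S$. The letters $M, M'$ always denote finite products of such Hilbert schemes; powers of $S$ are included. A class $F \in A^*(M \times M')$ is also a correspondence from $M$ to $M'$, with transpose ${}^tF$. We omit from the notation permutations of factors, pull-backs along projections, and identity maps on factors that play no role. Push-forward along a factor $S$ is written $\int_S$.

\section{Hilbert schemes}

\subsection{} \label{sub:dcm}
Let $\lambda = (\lambda_1, \dots, \lambda_l)$ be a composition of $n$, that is, a sequence of positive integers with sum $n$. Write $[\xi]$ for the $0$-cycle of a finite subscheme $\xi \subset S$, and put:
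\[ \Gamma_\lambda = \big\{ (x_1, \dots, x_l, \xi) \,\big|\, [\xi] = \lambda_1x_1 + \dots + \lambda_lx_l \big\} \subset S^l \times \Hilb_n \]
with its reduced structure. This variety is irreducible of dimension $n+l$, which is half the ambient dimension \cite[Remark 2.0.1]{dCM}.

\begin{thm}[{\cite[Proposition 6.1.5]{dCM}}]
There are rational numbers $a_\lambda$, indexed by the partitions of $n$, such that:
\begin{equation} \label{eq:dcm}
\Delta_{\Hilb_n} = \sum_{\lambda} a_\lambda \, \Gamma_\lambda \circ {}^t\Gamma_\lambda.
\end{equation}
\end{thm}

\subsection{}
The operators of Nakajima \cite{Nak} and Grojnowski \cite{Groj} enter only because $h$ is defined by means of them. For $k>0$, the triples $(\xi, x, \xi')$ with $\xi \subset \xi'$ and $[\xi'] = [\xi] + kx$ define a cycle $\Fq_k$ of dimension $2m+k+1$ on $\Hilb_m \times S \times \Hilb_{m+k}$. Multiplying by $\gamma \in A^*(S)$ and integrating over $S$ gives a correspondence $\Fq_k(\gamma)$ from $\Hilb_m$ to $\Hilb_{m+k}$. With $\Fq_{-k}(\gamma) = (-1)^k \cdot {}^t\Fq_k(\gamma)$, the Heisenberg relations are:
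\begin{equation} \label{eq:heis}
[\Fq_j(\gamma), \Fq_k(\gamma')] = j \, \delta_{j+k,0} \Big( \int_S \gamma\gamma' \Big) \Id.
\end{equation}
They hold in Chow groups, and with $\gamma, \gamma'$ standing for two free factors of $S$: in other words $[\Fq_j, \Fq_k] = j \, \delta_{j+k,0} \, (\Id \times \Delta)$. See \cite{Nak} and \cite[Remark 8.15]{Nak2}. Formulas involving a variable $\gamma$ will be understood in this sense.

The product $\Fq_{\lambda_1} \cdots \Fq_{\lambda_l}$, applied to $\Hilb_0$, is a cycle of dimension $n+l$ supported on $\Gamma_\lambda$. It has multiplicity one where the $x_i$ are distinct. Hence:
\begin{equation} \label{eq:nak}
\Gamma_\lambda = \Fq_{\lambda_1} \cdots \Fq_{\lambda_l} [\Hilb_0].
\end{equation}

\subsection{} \label{sub:nested}
Let $\CZ_n \subset \Hilb_n \times S$ be the universal subscheme and $\CI_n$ its ideal sheaf. If $p$ is the projection along $S$, then in $K$-theory we have \cite[Proposition 2.2]{EGL}:
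\begin{equation} \label{eq:tan}
\Tan_{\Hilb_n} = 2 - p_!(\CI_n^\vee \cdot \CI_n).
\end{equation}

The nested Hilbert scheme $Y = \{\xi \subset \xi'\} \subset \Hilb_{n-1} \times \Hilb_n$ is smooth and irreducible of dimension $2n$ \cite{Cheah}. It comes with maps:
\[ \phi : Y \to \Hilb_{n-1}, \qquad \psi : Y \to \Hilb_n, \qquad \rho : Y \to S \]
which record $\xi$, $\xi'$, and the residual point $[\xi'] - [\xi]$. The map $\sigma = (\phi, \rho)$ is the blow-up of $\Hilb_{n-1} \times S$ along $\CZ_{n-1}$ \cite{ES}. Thus its exceptional divisor $E$ is supported exactly where the residual point lies on $\xi$. We need two formulas from \cite[Section 1]{EGL}:
\begin{gather}
\psi^*\ch(\CO_{\CZ_n}) = \phi^*\ch(\CO_{\CZ_{n-1}}) + e^{-E} \cdot \rho^*\ch(\CO_\Delta) \quad \text{in } A^*(Y \times S), \label{eq:egl1} \\
\sigma_*(E^j) = c_j(\CO_{\CZ_{n-1}}) \quad \text{in } A^j(\Hilb_{n-1} \times S), \text{ for all } j \geq 0. \label{eq:egl2}
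\end{gather}
The first expresses that the kernels of $\CO_{\xi'} \to \CO_\xi$ form the line bundle $\CO(-E)$ on the graph of $\rho$. The second is \cite[Lemma 1.1]{EGL}, a Segre class computation on $Y = \mathbb{P}(\CI_{n-1})$.

\subsection{}
We now single out the cycles that will be shown to have grade $0$.

\begin{defn} \label{def:taut}
A class on $M$ is \emph{tautological} if, for some $k \geq 0$, it is the push-forward along $M \times S^k \to M$ of a polynomial over $\BQ$ in the classes:
\[ c \in A^2(S), \qquad \ch_j(\CO_{\CZ_m}) \in A^j(\Hilb_m \times S) \]
pulled back from one factor, respectively two distinct factors, of $M \times S^k$.
\end{defn}

The case $m=1$ is allowed. There $\CZ_1 = \Delta$, and since $\mathrm{td}(S) = 1+2c$, Grothendieck--Riemann--Roch gives:
\begin{equation} \label{eq:chdiag}
\ch(\CO_\Delta) = \Delta - 2c_1c_2.
\end{equation}

Tautological classes form a graded subring of $A^*(M)$. To add two of them, make the values of $k$ agree by inserting $c$ on new factors; to multiply them, use disjoint sets of auxiliary factors. They are also stable under pull-back along projections and under $\int_S$.

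\begin{prop} \label{prop:diag}
The Chern classes of $X = \Hilb_n$ and the class of the diagonal $\Delta_X \subset X \times X$ are tautological.
\end{prop}

The formula for $\Delta_X$ obtained below is Markman's \cite{Mar}; see \cite{MZ} for its use in Chow groups. For the Hilbert scheme it can be checked directly.

\begin{proof}
Let $\CI, \CI'$ be the two universal ideal sheaves on $X \times X \times S$, and consider the $K$-theory class:
\[ K = -p_!(\CI^\vee \cdot \CI') \]
on $X \times X$. By Grothendieck--Riemann--Roch, $\ch(K)$ is tautological, and hence so are the Chern classes of $K$. The same applies to $\Tan_X$ by \eqref{eq:tan}. We claim that $c_{2n}(K) = \Delta_X$.

Let $\xi \neq \eta$ be points of $X$. Any map of ideal sheaves $I_\xi \to I_\eta$ is multiplication by a scalar, as one sees by taking double duals. Since $I_\xi \not\subset I_\eta$, we get $\Hom(I_\xi, I_\eta) = 0$. By symmetry and Serre duality, $\Ext^2(I_\xi, I_\eta) = 0$ as well. As $\chi(I_\xi, I_\eta) = 2-2n$, base change shows that away from the diagonal, $K$ is the class of a vector bundle of rank $2n-2$. The localization sequence gives:
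\[ c_{2n}(K) = r \cdot \Delta_X \]
for some $r \in \BQ$. Restrict this to the diagonal and take degrees. By \eqref{eq:tan} the result is $e(X) = r \cdot e(X)$, where $e(X)$ is the topological Euler characteristic. By \eqref{eq:dcm}, $X$ has no odd cohomology. So $e(X) > 0$ and $r=1$.
\end{proof}

\section{Motivic decompositions}

\subsection{}
The grading operator of \cite{Ob, NOY} is the following self-correspondence of $\Hilb_n$, of codimension $2n$:
\begin{equation} \label{eq:h}
h = \sum_{k>0} \frac{1}{k} \Big( \Fq_k(1)\Fq_{-k}(c) - \Fq_k(c)\Fq_{-k}(1) \Big).
\end{equation}
For a product $M$, we let $h_M$ be the sum of the operators $h$ acting in the individual factors. Transposition exchanges the two terms in \eqref{eq:h}, so that:
\begin{equation} \label{eq:skew}
{}^th_M = -h_M.
\end{equation}
On $\Hilb_0$ we have $h = 0$. On the surface we have $h_S = c_2 - c_1$, whose eigenvalues on the three projectors \eqref{eq:ckS} are $-1, 0, 1$. As observed in \cite{Ob}, the relations \eqref{eq:heis} give:
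\[ [h, \Fq_k(\gamma)] = \Fq_k(c) \int_S \gamma - \Fq_k(1) \int_S c\gamma = \Fq_k(h_S(\gamma)). \]
Moving $h$ through the product \eqref{eq:nak}, we obtain:
\begin{equation} \label{eq:intertwine}
h \circ \Gamma_\lambda = \Gamma_\lambda \circ h_{S^l}.
\end{equation}

\subsection{Proof of Theorem \ref{thm:ck}} \label{sub:ck}
By \eqref{eq:dcm} and \eqref{eq:intertwine}, every polynomial $f$ satisfies:
\begin{equation} \label{eq:fh}
f(h) = \sum_\lambda a_\lambda \, \Gamma_\lambda \circ f(h_{S^l}) \circ {}^t\Gamma_\lambda
\end{equation}
where $l \leq n$ is the length of $\lambda$. The exterior products of the projectors \eqref{eq:ckS} diagonalize $h_{S^l}$, with eigenvalues in $\{-l, \dots, l\}$. Therefore $\wh = h + n\Delta_X$ is annihilated by $t(t-1)\cdots(t-2n)$. It follows that the correspondences:
\[ P_i = \prod_{0 \leq j \leq 2n, \ j \neq i} \frac{\wh - j}{i-j}, \qquad 0 \leq i \leq 2n \]
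are orthogonal projectors with sum $\Delta_X$, and that $\wh \circ P_i = P_i \circ \wh = iP_i$.

Next, ${}^t\Gamma_\lambda$ maps $H^{2i}(X)$ to $H^{2(i-n+l)}(S^l)$, on which $h_{S^l}$ is the scalar $i-n$. By \eqref{eq:fh}, $h$ is the same scalar on $H^{2i}(X)$. So $P_i$ lifts the K\"unneth projector onto $H^{2i}(X)$, and we set $\Fh^{2i}(X) = (X, P_i)$.

For uniqueness, suppose that $\Delta_X = \sum_j P'_j$ with $\wh \circ P'_j = jP'_j$. Then $P_i \circ P'_j = \delta_{ij}P'_j$, and summing over $j$ gives $P_i = P'_i$. \qed

\subsection{}
It is convenient to speak of grade $0$ on all products at once.

\begin{defn}
Let $\dim M = 2d$. A class $\alpha \in A^i(M)$ is \emph{pure} if $h_M(\alpha) = (i-d)\alpha$. An inhomogeneous class is pure if its homogeneous components are.
\end{defn}

The pure classes on $X$ are exactly the elements of $A^*(X)_0$. Now let $\dim M' = 2d'$ and $F \in A^i(M \times M')$. We have $h_{M \times M'}(F) = h_{M'} \circ F + F \circ {}^th_M$. By \eqref{eq:skew}, $F$ is therefore pure if and only if:
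\begin{equation} \label{eq:pure}
h_{M'} \circ F - F \circ h_M = (i-d-d')F.
\end{equation}

\begin{lem} \label{lem:pure} \leavevmode
\begin{enumerate}
\item[(a)] Exterior products and compositions of pure classes are pure.
\item[(b)] The classes $\Delta_M$ and $\Gamma_\lambda$ are pure.
\item[(c)] Tautological classes on powers of $S$ are pure.
\end{enumerate}
\end{lem}

\begin{proof}
(a) For exterior products this is immediate from the definition. For compositions it follows from \eqref{eq:pure}, because the number $i-d-d'$ is additive under composition.

(b) Both classes have $i = d+d'$. The left side of \eqref{eq:pure} vanishes trivially for $\Delta_M$, and by \eqref{eq:intertwine} for $\Gamma_\lambda$.

(c) The classes $1, c \in A^*(S)$ and $\Delta \in A^*(S^2)$ are pure. By (a), pull-backs and push-forwards along projections between powers of $S$ preserve purity, as their graphs are exterior products of copies of $1$ and $\Delta$. By (a) and \eqref{eq:bv}, the small diagonal of $S^3$ is pure. So is its $m$-th exterior power, which is the correspondence defining the intersection product on $S^m$. Hence the pure classes on $S^m$ form a ring. In view of \eqref{eq:chdiag}, this covers all the generators and operations in Definition \ref{def:taut}.
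\end{proof}

\section{Multiplicativity}

\subsection{}
It remains to extend Lemma \ref{lem:pure} (c) from powers of $S$ to arbitrary products $M$. Given a composition $\lambda$ of $n$ of length $l$ and a class $\alpha$ on $\Hilb_n \times M$, let:
\[ \Gamma_\lambda^*(\alpha) \in A^*(S^l \times M) \]
be the push-forward of $\Gamma_\lambda \cdot \alpha$ along $\Hilb_n$. If $\alpha$ is read as a correspondence from $M$ to $\Hilb_n$, this is ${}^t\Gamma_\lambda \circ \alpha$.

\begin{prop} \label{prop:key}
If $\alpha$ is tautological, then so is $\Gamma_\lambda^*(\alpha)$.
\end{prop}

The proof uses two lemmas on the nested Hilbert scheme $Y$. The first removes a point from $\alpha$, and the second adds a point to $\Gamma_\lambda$.

\begin{lem} \label{lem:remove}
Let $\alpha$ be tautological on $\Hilb_n \times M$, with $n \geq 1$. Then the classes:
\[ \alpha' = \sigma_*(\psi^*\alpha), \qquad \alpha'' = \sigma_*(E \cdot \psi^*\alpha) \]
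are tautological on $\Hilb_{n-1} \times S \times M$.
\end{lem}

\begin{proof}
For $n=1$ we have $\alpha' = \alpha$ and $\alpha'' = 0$, so let $n \geq 2$. Both operations commute with push-forward along the auxiliary factors $S^k$. After absorbing these into $M$, we may assume that $\alpha$ is a polynomial in the generators of Definition \ref{def:taut}. The only generators that involve the first factor are the $\ch_j(\CO_{\CZ_n})$. So by \eqref{eq:egl1}:
\[ \psi^*\alpha = \sum_j E^j \cdot \sigma^*\beta_j \]
with $\beta_j$ tautological on $\Hilb_{n-1} \times S \times M$. Now apply the projection formula and \eqref{eq:egl2}.
\end{proof}

\subsection{}
Let $\lambda = (\lambda_1, \dots, \lambda_l)$ be a composition of $n-1$. We write $(\lambda, 1)$ for the composition of $n$ obtained by appending a part $1$, and $\lambda + e_i$ for the one obtained by increasing $\lambda_i$ by $1$.

\begin{lem} \label{lem:add}
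There are positive integers $m_0, \dots, m_l$, depending on $\lambda$, such that:
\begin{align}
(\psi, \rho)_*(\phi^*\Gamma_\lambda) &= m_0 \, \Gamma_{(\lambda,1)} && \text{in } A^*(S^{l+1} \times \Hilb_n), \label{eq:add0} \\
\psi_*(E \cdot \phi^*\Gamma_\lambda) &= \sum_{i=1}^l m_i \, \Gamma_{\lambda+e_i} && \text{in } A^*(S^l \times \Hilb_n). \label{eq:add1}
\end{align}
In \eqref{eq:add0}, the map $\rho$ supplies the last coordinate of $S^{l+1}$.
\end{lem}

\begin{proof}
The variety $\Gamma_\lambda$ has codimension $n-1+l$. Hence the classes $\phi^*\Gamma_\lambda$ and $E \cdot \phi^*\Gamma_\lambda$ on $S^l \times Y$ have dimensions $n+l+1$ and $n+l$. As refined intersection products, they are supported on:
\[ W = \big\{ (x_1, \dots, x_l, \xi \subset \xi') \,\big|\, [\xi] = \lambda_1x_1 + \dots + \lambda_lx_l \big\} \]
and on $W \cap E$, respectively. At a point of $W$ with residual point $y$ we have $[\xi'] = \sum_i \lambda_ix_i + y$, and this point lies on $E$ exactly when $y$ is one of the $x_i$. Therefore:
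\begin{equation} \label{eq:supp}
(\psi, \rho)(W) \subset \Gamma_{(\lambda,1)}, \qquad \psi(W \cap E) \subset \bigcup_{i=1}^l \Gamma_{\lambda+e_i}.
\end{equation}
Now $\Gamma_{(\lambda,1)}$ is irreducible of dimension $n+l+1$, and the $\Gamma_{\lambda+e_i}$ are distinct and irreducible of dimension $n+l$. So the refined classes push forward to uniquely determined integral combinations of these varieties. This gives \eqref{eq:add0} and \eqref{eq:add1} with some integers $m_i$.

To see that the $m_i$ are positive, we work over the open subset of $\Hilb_n$ where $\xi'$ is curvilinear. Such a scheme has exactly one subscheme of colength $1$ for each point of its support, so $\psi$ is finite over this open set. There, by \eqref{eq:supp}, the sets $W$ and $W \cap E$ have dimensions at most $n+l+1$ and $n+l$. Both intersections are thus proper, and the refined classes are effective cycles whose supports are all of $W$ and $W \cap E$ \cite[Proposition 7.1]{Ful}. Their finite push-forwards are effective cycles whose supports are the images of these sets.

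Finally, consider a point of $\Gamma_{(\lambda,1)}$ or $\Gamma_{\lambda+e_i}$ at which the marked points are distinct and $\xi'$ is curvilinear. It belongs to the relevant image: to find $\xi$, shorten $\xi'$ at $x_{l+1}$ or at $x_i$, respectively. Such points form a non-empty open subset of each of these varieties, so every $m_i$ is positive.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
In the notation of the two lemmas, the projection formula gives:
\begin{align}
m_0 \, \Gamma_{(\lambda,1)}^*(\alpha) &= \Gamma_\lambda^*(\alpha'), \label{eq:rec0} \\
\sum_{i=1}^l m_i \, \Gamma_{\lambda+e_i}^*(\alpha) &= \int_S \Gamma_\lambda^*(\alpha''), \label{eq:rec1}
\end{align}
where the integral is over the residual point. Indeed, both sides of \eqref{eq:rec0} are the push-forward of $\phi^*\Gamma_\lambda \cdot \psi^*\alpha$ from $S^l \times Y \times M$ to $S^l \times S \times M$. Likewise, both sides of \eqref{eq:rec1} are the push-forward of $E \cdot \phi^*\Gamma_\lambda \cdot \psi^*\alpha$ to $S^l \times M$.

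We show by induction on $n$, for all $M$ simultaneously, that $\Gamma_\mu^*(\alpha)$ is tautological for every composition $\mu$ of $n$. There is nothing to prove for $n=0$. For $n \geq 1$, the right sides of \eqref{eq:rec0} and \eqref{eq:rec1} are tautological by Lemma \ref{lem:remove} and the induction hypothesis.

With $n$ fixed, we now induct on the last part of $\mu$. If it is $1$, then $\mu = (\lambda, 1)$ and we conclude by \eqref{eq:rec0}. Otherwise $\mu = \lambda + e_l$, where $l$ is the length of $\mu$. For $i<l$, the last part of $\lambda + e_i$ is $\mu_l - 1$, so the corresponding terms of \eqref{eq:rec1} are already known to be tautological. Since $m_l \neq 0$, so is $\Gamma_\mu^*(\alpha)$.
\end{proof}

\subsection{}
We can now put the three steps together.

\begin{thm} \label{thm:pure}
On any product of Hilbert schemes of points of $S$, every tautological class is pure.
\end{thm}

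\begin{proof}
We induct on the number of factors $\Hilb_n$ with $n \geq 2$. If there are none, this is Lemma \ref{lem:pure} (c). Otherwise, let $\alpha$ be tautological on $\Hilb_n \times M$ with $n \geq 2$. By \eqref{eq:dcm}:
\[ \alpha = \sum_\lambda a_\lambda \, \Gamma_\lambda \circ \Gamma_\lambda^*(\alpha) \]
as correspondences from $M$ to $\Hilb_n$. Each $\Gamma_\lambda^*(\alpha) \in A^*(S^l \times M)$ is tautological by Proposition \ref{prop:key}, and so pure by induction. Then $\alpha$ is pure by Lemma \ref{lem:pure} (a) and (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) The cup product is the correspondence from $X \times X$ to $X$ given by the small diagonal:
\[ \cup = (\Delta_X)_{12} \cdot (\Delta_X)_{23} \in A^{4n}(X^3). \]
It is tautological by Proposition \ref{prop:diag}, and hence pure by Theorem \ref{thm:pure}. According to \eqref{eq:pure}, this means that $h \circ \cup - \cup \circ h_{X \times X} = n \cdot \cup$. In terms of $\wh = h + n\Delta_X$:
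\[ \wh \circ \cup = \cup \circ \big( \wh \times \Delta_X + \Delta_X \times \wh \big). \]
Compose with the projectors of Section \ref{sub:ck}, taking $P_k$ on the left and $P_i \times P_j$ on the right. We find:
\[ (k-i-j) \, P_k \circ \cup \circ (P_i \times P_j) = 0. \]
So the cup product sends $\Fh^{2i}(X) \otimes \Fh^{2j}(X)$ to $\Fh^{2i+2j}(X)$, the latter being zero if $i+j > 2n$.

(ii) The Chern classes of $X$ are tautological by Proposition \ref{prop:diag}, so they lie in $A^*(X)_0$ by Theorem \ref{thm:pure}. Since $H^1(X) = 0$, the cycle class map embeds $A^1(X)$ in $H^2(X)$, on which $h$ is the scalar $1-n$. Hence $A^1(X) = A^1(X)_0$.
\end{proof}

\end{document}
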